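\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\vol}{vol}

\title{Streaming Connectivity in the Massively Parallel Computation Model:\\
Batches Larger than Local Memory and a Tight Sketch--Round Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to maintain the connected components and a spanning forest of an evolving $n$-vertex graph in the Massively Parallel Computation (MPC) model, with local memory $s=n^{\phi}$ and total memory independent of the number of edges. The main theorem of Czumaj, Mishra and Mukherjee states that batches of $s/\log^3 n$ updates can be handled in a constant number of rounds with $\tO(n)$ total memory. Even with the whole graph stored, earlier constant-round algorithms stop at batches of size $O(s)$.

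We go past the local memory. For every constant $c$, batches of $s\log^c n$ updates, of which $f$ are deletions, can be handled in $O(r)$ rounds with total memory $\tO(nf^{1/r})$, on streams of any length. We also give a black-box reduction that raises the batch size in the theorem of Czumaj et al.\ to $s\log^c n$ while keeping constant rounds and $\tO(n)$ memory.

However, we find a gap in the proof of that theorem, and we show that broadcasts and aggregations cannot repair the step concerned. Reconnecting $K$ pieces of a forest from their linear sketches in $r$ such rounds requires sketches of $K^{1/(r+1)}$ bits, and this size suffices, up to polylogarithmic factors. Our other results do not rely on their theorem.
\end{abstract}

\section{Introduction}

Graphs that are too large for one computer are rarely static. They are kept on clusters, and changes reach them in large groups. The standard abstraction of such a cluster is the \emph{Massively Parallel Computation} (MPC) model \cite{KSV10,GSZ11,BKS17}. When every machine has memory $s=n^\phi$ for a constant $\phi<1$, even telling one cycle from two is conjectured to take $\Omega(\log n)$ rounds. This makes it important to update a solution without recomputing it.

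Italiano et al.~\cite{ILMP19} did this for single updates, and Dhulipala et al.~\cite{DDKPSS20} and Nowicki and Onak~\cite{NO21} for batches. Their algorithms store all $m$ edges. Czumaj, Mishra and Mukherjee~\cite{CMM25} added the requirement, taken from streaming, that the memory be independent of $m$. Three quantities then compete:
\begin{itemize}
\item the \textbf{batch size} $k$,
\item the \textbf{number of rounds} spent on a batch, and
\item the \textbf{total memory} of all machines.
\end{itemize}
The main theorem of \cite{CMM25} states that the components and a spanning forest can be maintained with high probability for $k=O(s/\log^3 n)$, in $O(1)$ rounds and with $O(n\log^3n)$ total memory. The stream must be oblivious and of polynomial length.

In all these works the batch fits on one machine. Nowicki and Onak \cite[Section 2]{NO21} show that $k\ge s^{1+\Omega(1)}$ needs $\Omega(\log n)$ rounds under the cycle conjecture, and they suggest that the argument extends to every $k=\omega(s)$. We ask:

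\begin{center}
\fbox{\parbox{5.5in}{\emph{Can a constant number of rounds suffice for batches larger than the local memory, and how large must the graph sketches be to achieve a given number of rounds?}}}
\end{center}

\subsection{Our contributions}\label{sec:contrib}

The dependence of our bounds on the batch size is given by
\[
\tau(k)=\log\bigl((2+k/s)\log n\bigr),\qquad
R(k)=\left\lceil\frac{\tau(k)}{\log\bigl(2+\log n/\tau(k)\bigr)}\right\rceil .
\]
We have $R(k)=O(1)$ for $k\le s\cdot\polylog n$, and $R(k)=o(\log n)$ for $k\le s^{1+o(1)}$.

\begin{theorem}\label{thm:main}
Let $0<\phi<1$ be a constant, $1\le f\le k\le n$, and $r\ge1$. On an MPC with local memory $O(n^\phi)$ and total memory $\tO(nf^{1/r})$, the \textbf{connected components} and a \textbf{spanning forest} can be maintained in $O(r+R(k))$ rounds per batch of at most $k$ updates, at most $f$ of which are deletions.

The stream may have any length, and each output is correct with high probability. Against an adaptive adversary that sees only the component labels, any polynomial number of initial outputs are all correct with high probability.
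\end{theorem}

\begin{corollary}\label{cor:main}
For all constants $c,\varepsilon>0$, batches of $n^\phi\log^cn$ updates can be processed
\begin{itemize}
\item in $O(1)$ rounds with $O(n^{1+\varepsilon})$ total memory;
\item in $O(1)$ rounds with $\tO(n)$ total memory, if each batch has $\polylog n$ deletions;
\item in $O(\log n/\log\log n)$ rounds with $\tO(n)$ total memory.
\end{itemize}
\end{corollary}

The larger batch size can also be added to any other algorithm.

\begin{theorem}\label{thm:boost}
Suppose that a spanning forest can be maintained with high probability, on oblivious streams of polynomial length, for batches of size $k_0\ge\log^2n$ in $r_0$ rounds with local memory $O(n^\phi)$ and total memory $M\ge n$. Then, for $k_0\le k\le n$, the components and a spanning forest can be maintained on such streams for batches of size $k$ in $O(r_0+R(k))$ rounds, with the same local memory and $\tO(Mk/k_0)$ total memory.

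In particular, the main theorem of \cite{CMM25} implies the same statement with batch size $n^\phi\log^cn$, for every constant $c$, still with $O(1)$ rounds and $\tO(n)$ total memory.
\end{theorem}

We keep that theorem as an explicit hypothesis because its proof is incomplete. After a batch of deletions, the algorithm of \cite[Section 6.3]{CMM25} sums the sketches over each piece of the broken forest. It sends these sums to one machine and runs Bor\r{u}vka's algorithm there. But a sketch returns the two \emph{vertices} of an edge, and the machine does not know which \emph{pieces} contain them. That information is a table with $n$ entries, held by other machines. Dhulipala et al.\ \cite[Section 1.3]{DDKPSS20} had noted this difficulty informally.

We call this step the \emph{reconnection problem}, and we determine its cost in a blackboard model in which $P$ players share the table (see Section~\ref{sec:model}).

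\begin{theorem}\label{thm:tradeoff}
Let $\varepsilon>0$ be a constant, $K\le n^{\varepsilon/10}$, and $0\le r\le\log K$. Consider $r$-round protocols for reconnecting $K$ parts from linear sketches of $b$ bits, in which each of $P\ge n^\varepsilon$ players writes $B\ge1$ bits per round.
\begin{itemize}
\item If $PB\le n^{1-\varepsilon}$, success probability $1/2$ requires $b=\Omega\bigl(K^{1/(r+1)}/\log n\bigr)$.
\item With $B=\tO(K^2)$, sketches of $b=\tO\bigl(K^{1/(r+1)}\bigr)$ bits suffice with high probability.
\end{itemize}
\end{theorem}

The step in \cite{CMM25} has $b=O(\log^3n)$, $K=n^{\Omega(1)}$ and $r=0$, or $r=1$ if the endpoints are looked up at the end. Theorem~\ref{thm:tradeoff} rules it out. More generally, with polylogarithmic linear sketches, reconnection takes $\Omega(\log n/\log\log n)$ broadcasts and aggregations, and a constant number of them requires $b=n^{\Omega(1)}$. These bounds match the third and first items of Corollary~\ref{cor:main}.

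We do not obtain $O(1)$ rounds and $\tO(n)$ memory together for arbitrary batches, except under the hypothesis of Theorem~\ref{thm:boost}. Nor do we refute that statement for all MPC algorithms. Theorem~\ref{thm:tradeoff} concerns algorithms that use vertex sketches only through their sums over the pieces, as both \cite{CMM25} and this paper do, and it restricts their communication.

\subsection{The model in detail}\label{sec:model}

\paragraph{Streaming MPC.}
The vertex set is $V=[n]$, and the graph is simple and initially empty. Each machine has $O(s)$ words of $O(\log n)$ bits, where $s=n^\phi$, and it sends and receives $O(s)$ words per round. Rounds are grouped into \emph{phases}. In phase $t$ a batch arrives, spread over the machines, and produces the graph $G_t$. A batch mentions each vertex pair at most once, inserts only absent edges and deletes only present ones. At the end of the phase the machines hold a spanning forest of $G_t$, and each vertex is labeled with the smallest vertex of its component. The stream is fixed in advance unless we say otherwise.

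\paragraph{Reconnection.}
For $Z\subseteq V$, let $\partial Z$ be the set of edges with exactly one endpoint in $Z$. A \emph{linear sketch of $b$ bits} consists of an abelian group $\Gamma$ with $|\Gamma|\le2^b$ and a map $A:\binom V2\to\Gamma$, chosen by public coins. The sketch of $Z$ is
\[
y_Z=\sum_{e\in\partial Z}\pm A(e),
\]
where the sign is $+$ if the larger endpoint of $e$ lies in $Z$. Thus $y_Z=\sum_{v\in Z}y_{\{v\}}$. This includes the sketches of \cite{AGM12,CMM25}, with integer counters read modulo a large number.

An instance of \emph{reconnection} is a family $\cZ$ of at most $K$ disjoint vertex sets, called \emph{parts}, such that no edge leaves their union. We are given the sketches of the parts and a table that assigns vertices to parts. The goal is to find the components of the multigraph $G/\cZ$, whose nodes are the parts.

\paragraph{Blackboard protocols.}
The set $V$ is divided in a fixed way among $P$ players, each receiving between $n/(2P)$ and $2n/P$ vertices. A player knows the table entries of its own vertices and the sketches of all parts. In a round, all players simultaneously write $B$ bits on a common board. The output is a function of the sketches and the board.

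These protocols capture MPC algorithms that broadcast $O(s)$ words, or aggregate $O(s)$-word values of all machines under an associative and commutative operation. To see this, take $\varepsilon=(1-\phi)/3$ and group the machines that store the table into $P=\lceil n^\varepsilon\rceil$ players. A broadcast is free. An aggregation takes one round, in which each player writes its partial result. Then $PB=O(n^{\phi+\varepsilon}\log n)\le n^{1-\varepsilon}$.

\subsection{Related work}

The constant-round algorithms of \cite{DDKPSS20} and \cite{NO21} use $\tO(n+m)$ total memory and handle batches of size $s/n^{\Omega(1)}$ and $\Theta(s)$, respectively. The former also has low communication, and the latter maintains a minimum spanning forest. We pursue neither feature. The sketches we use are due to Ahn, Guha and McGregor~\cite{AGM12} and Kapron, King and Mountjoy~\cite{KKM13}. Nelson and Yu~\cite{NY19} showed that a streaming spanning forest needs $\Omega(n\log^3n)$ bits. Recent work refines the space bounds in terms of the error probability and the number of deletions \cite{CCMW26,CHHLT26}.

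Several ingredients are borrowed. Assigning a machine to each tuple of groups is the HyperCube technique \cite{AU10,BKS17}, and a similar enumeration appears in \cite{BBRS98}. Contracting explored neighborhoods to random leaders follows Andoni et al.~\cite{ASSWZ18}. Gathering fresh sketches of a contracted graph follows Hegeman et al.~\cite{HPPSS15}. Lemma~\ref{lem:sample} is a version of the fast contraction lemma of \cite{DDKPSS20}, for which we give a short direct proof. Recomputing in the background is global rebuilding~\cite{Ove83}. Our simulation of protocols by lookups is in the spirit of presampling and lifting arguments \cite{Unr07,GPW17}.

\section{Technical overview}

\subsection{Batches larger than the local memory}

A batch of size $s\cdot\polylog n$ leads to a connectivity problem on $s\cdot\polylog n$ nodes, which fits on no machine. However, the system has $n^{1-\phi}$ machines. We divide the nodes into $g=\polylog n$ groups and give one machine to each $\ell$-tuple of groups. We can afford $\ell=\Theta(\log n/\log\log n)$. Now every set of $\ell$ nodes lies on some machine, so all graph searches that visit $\ell$ nodes can be done at once. This shrinks the graph by a factor $\ell^{1/4}$. A constant number of repetitions removes any polylogarithmic factor.

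\subsection{Finding replacement edges}

A machine without the table can still merge two parts if both of their sketches return the same edge. The part with the largest boundary is likely to find such an edge, since its neighbor has fewer edges to choose from. After $d$ steps of this kind, one round of lookups reduces the number of parts by a factor $d$. When the sketches do not fit on a machine, we instead sample many edges from each part and reduce the number of crossing edges.

\subsection{Streams of any length}

A forest that is repaired with a sketch depends on the coins of that sketch, and so do its later cuts. The guarantee of the sketch does not cover such cuts, a point that is addressed in \cite{KKM13} but not in \cite{CMM25}. We never reuse an output. Each answer is computed from a forest that is $O(\log n)$ phases old and was built in the background from independent sketches. This multiplies the effective batch size by $O(\log n)$, which we can now afford, and it keeps errors from accumulating.

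\subsection{The lower bound}

We arrange the parts in a tree of degree $\Delta=\Theta(b\log n)$. Each part has one outgoing edge, which leads at random either to its parent or to a special ground part. In the sketch of a part, its outgoing edge is masked by a random subset sum of its children's edges. An entropy argument shows that such a sum hides at least half of the possible edges, for every linear sketch. To remove the mask one must first look up the children's edges. So each round uncovers only one level of the tree.

\subsection{Organization}

Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:explicit} treats explicitly stored graphs, and Section~\ref{sec:reconnect} treats sketched ones. We prove Theorems~\ref{thm:main} and~\ref{thm:boost} in Section~\ref{sec:batch} and give applications in Section~\ref{sec:apps}. The lower bound is in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

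Logarithms are binary, $n$ is sufficiently large, and $\tO$ hides factors $\polylog n$. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$ for any prescribed constant $c$.

Polynomially many items can be sorted, and their prefix sums computed, deterministically in $O(1)$ MPC rounds \cite{Goo99,GSZ11}. It follows that in $O(1)$ rounds we can sum by key, remove duplicates, look up keys in a table, and make prescribed numbers of copies. The total memory is near-linear in the size of the input and output. When we contract an explicit graph, we remove loops and parallel edges and remember one original edge for each remaining pair of nodes.

\subsection{Preliminaries on sketching}

Name the vertex pairs by distinct integers $\iota(e)\in[n^2]$. A \emph{sampler} is specified by a pairwise independent hash function from pairs to strings of $\lceil2\log n\rceil+3$ bits, and by a random element $z$ of a field of characteristic two with $n^{O(1)}$ elements. For a set $Y$ of pairs, let $Y_j$ consist of those whose hash value starts with $j$ zeros. For each $j\ge0$ the sampler stores the bitwise XOR of the names in $Y_j$ and the sum $\sum_{e\in Y_j}z^{\iota(e)}$. It \emph{shows} $e$ if for some $j$ these two values are $\iota(e)$ and $z^{\iota(e)}$.

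If $Y_j=\{e\}$, then $e$ is shown. Any other way of showing a pair makes $z$ a root of a nonzero polynomial of degree at most $n^2$. We apply samplers polynomially often per phase, always to sets independent of their coins. So, for a large enough field, w.h.p.\ this never happens, and we assume so below.

Adding the samplers of the vertices of $Z$ gives the sampler of $\partial Z$. A \emph{block} is a collection of $\Theta(\log n)$ independent samplers and occupies $O(\log^2n)$ words. A block is \emph{unused} if its coins have not yet influenced the computation at hand.

\begin{lemma}\label{lem:isolate}
Let $\emptyset\ne Y'\subseteq Y$. For each $e\in Y'$, let $Y^e$ be a set with $e\in Y^e$ and $|Y^e|\le|Y|$. With probability at least $|Y'|/(16|Y|)$, a sampler shows some $e\in Y'$ both when applied to $Y$ and when applied to $Y^e$.
\end{lemma}

\begin{proof}
Choose $j$ with $4|Y|\le2^j<8|Y|$. By pairwise independence, $e$ is the only element of $(Y\cup Y^e)_j$ with probability at least $2^{-j}(1-2|Y|2^{-j})\ge1/(16|Y|)$. These events are disjoint for distinct $e\in Y'$.
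\end{proof}

In particular, w.h.p.\ a block shows an element of any fixed nonempty set.

\begin{lemma}[\cite{AGM12,TV85}]\label{lem:static}
Given a graph explicitly, or through $O(\log n)$ unused blocks per node, w.h.p.\ we can compute its components and a rooted spanning forest, with depth-first entry and exit times, in $O(\log n)$ rounds and near-linear memory.
\end{lemma}

\begin{proof}
In each step, every current cluster with nonempty boundary picks a boundary edge, using a new block, and tosses a coin. A tails cluster whose edge leads to a heads cluster joins it. A step takes $O(1)$ rounds and removes each unfinished cluster with probability $1/4$. So $O(\log n)$ steps suffice w.h.p. The Euler tour technique of \cite{TV85} with pointer jumping gives the roots and times.
\end{proof}

\section{Spanning forests beyond the local memory}\label{sec:explicit}

For $K\le n$, put
\[
\ell(K)=\left\lfloor\frac{(1-\phi)\log n}{6\,\tau(K)}\right\rfloor\le\log n .
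\]
If $\ell(K)<256$, then $\tau(K)=\Omega(\log n)$ and $R(K)=\Omega(\log n)$. Otherwise $\log\ell(K)=\Theta(\log(2+\log n/\tau(K)))$. Since $K\log^4n/s\le2^{4\tau(K)}$, in this second case
\begin{equation}\label{eq:iter}
\text{$O(R(K))$ divisions by $\ell(K)^{1/4}$ bring $K$ below $s/\log^4n$.}
\end{equation}

\begin{lemma}\label{lem:cover}
Given at most $K$ records of at most $\log^4n$ words each, we can distribute copies of them, in $O(1)$ rounds and $\tO(n)$ total memory, so that every set of at most $\ell=\ell(K)$ records is held by some machine.
\end{lemma}

\begin{proof}
Form groups of $\lfloor s/\log^5n\rfloor$ records. The number of groups is $g\le2(2+K/s)\log^5n\le2^{6\tau(K)}$. Give one machine to each $\ell$-tuple of groups. There are $g^\ell\le n^{1-\phi}$ such machines, and each receives at most $\ell s/\log n\le s$ words.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $H$ be an explicit graph with $K'\le K$ nodes, and let $\ell=\ell(K)\ge256$. In $O(1)$ rounds and $\tO(n+|E(H)|)$ total memory, we can partition the nodes into labeled subtrees of $H$ as follows. Each component with at most $\ell$ nodes forms one tree and is marked as \emph{small}. W.h.p., there are at most $K'/\ell^{1/4}$ other trees.
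\end{lemma}

\begin{proof}
Each node keeps a list of $\ell$ neighbors, or of all its neighbors if it has fewer. The lists define a directed graph, to which all distances below refer. Suppose that at most $\ell$ nodes are reachable from $v$. Then none of their lists was truncated, so they form the component of $v$. After we distribute the lists by Lemma~\ref{lem:cover}, some machine holds all of them, recognizes the component, and reports a canonical spanning tree of it. From every remaining node, more than $\ell$ nodes are reachable.

Make each remaining node a \emph{leader} with probability $\ell^{-1/2}$, and write these marks into the lists. Let $\delta(v)$ be the distance from $v$ to a nearest leader. Let $N(v)$ be the set of nodes reachable from $v$ at distance less than $\delta(v)$. Call $v$ \emph{attached} if $|N(v)|\le\ell$. For an attached non-leader $v$, let $\mathrm{lead}(v)$ be the smallest of its nearest leaders, and let $\pi(v)$ be the smallest possible second node of a shortest path to $\mathrm{lead}(v)$.

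Some machine holds the lists of all of $N(v)$, and it finds $\mathrm{lead}(v)$ and $\pi(v)$ by breadth-first search. A machine reports only if it had every list that the search needed and $|N(v)|\le\ell$. Hence all reports agree.

For $u=\pi(v)$ we have $\delta(u)=\delta(v)-1$ and $N(u)\subseteq N(v)$, so $u$ is attached. The nearest leaders of $u$ are nearest leaders of $v$, and they include $\mathrm{lead}(v)$. Thus $\mathrm{lead}(u)=\mathrm{lead}(v)$, where a leader is its own leader. The edges $\{v,\pi(v)\}$ therefore form trees rooted at the leaders, and every attached node knows its root. Each unattached node forms a tree by itself.

If $v$ is unattached, then none of the first $\ell$ nodes in a fixed breadth-first order from $v$ is a leader. This has probability at most $e^{-\sqrt\ell}\le\ell^{-1/2}$. So the expected number of trees is at most $2K'/\sqrt\ell$. With probability at least $1/2$ there are at most $4K'/\sqrt\ell\le K'/\ell^{1/4}$ trees. We run $O(\log n)$ trials in parallel and keep the best one.
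\end{proof}

\begin{lemma}\label{lem:explicit}
The components and a spanning forest of an explicit multigraph with at most $K\le n$ non-isolated nodes and $m'\le n^{O(1)}$ edges can be found w.h.p.\ in $O(R(K))$ rounds with $\tO(n+m')$ total memory.
\end{lemma}

\begin{proof}
If $\ell(K)<256$, use Lemma~\ref{lem:static}. Otherwise, repeatedly apply Lemma~\ref{lem:shrink}, set aside the small components, and contract the other trees. By \eqref{eq:iter}, after $O(R(K))$ repetitions at most $s/\log^4n$ nodes remain.

Build $O(\log n)$ fresh blocks per node for the contracted graph, and send them to one machine. In these blocks an edge is named by its two \emph{contracted} endpoints. The machine can therefore run the procedure of Lemma~\ref{lem:static} without any lookup.
\end{proof}

\section{Reconnecting parts from their sketches}\label{sec:reconnect}

\subsection{Merging without lookups}

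The following procedure runs on one machine, which holds $\ell$ unused blocks for each part in a family $\cQ$.

\medskip\noindent\textsc{Merge}$(\cQ,\ell)$. Initially every part is a cluster and $X=\emptyset$. For $i=1,\dots,\ell$:
\begin{enumerate}
\item Sum the $i$-th blocks within each cluster, and add all edges shown to $X$.
\item Merge any two clusters that showed a common edge.
\end{enumerate}
Up to a constant factor, the output $X$ is no larger than the input.

\begin{lemma}\label{lem:merge}
W.h.p., both of the following hold.
\begin{enumerate}
\item[(i)] If $U$ is a union of at most $\ell$ parts of $\cQ$ and $\partial U\ne\emptyset$, then $X\cap\partial U\ne\emptyset$.
\item[(ii)] If $|\cQ|\le\ell$ and no edge leaves the union of $\cQ$, then the final clusters are the components of $G/\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The clusters at the start of step $i$ are independent of the $i$-th block. For a cluster $Z$ with $\partial Z\neq\emptyset$, apply Lemma~\ref{lem:isolate} with $Y'=Y=\partial Z$. Take $Y^e=\partial Z'$ if $e$ leads to a cluster $Z'$ with $|\partial Z'|\le|\partial Z|$, and $Y^e=Y$ otherwise. Thus w.h.p., in every step, each such $Z$ shows an edge $e$ with the following property: if $e$ leads to a cluster whose boundary is no larger, then that cluster also shows $e$. Assume this event.

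For (i), suppose that $X\cap\partial U=\emptyset$. Clusters merge only along edges of $X$, so each cluster lies inside $U$ or is disjoint from it. In any step, let $Z$ be a cluster inside $U$ with the largest boundary. This boundary is nonempty because $\partial U\neq\emptyset$. The edge $e$ above belongs to $X$, so it leads to another cluster inside $U$, and the two clusters merge. Hence the number of clusters inside $U$ falls in each of the $\ell$ steps. This is impossible, since it starts at $\ell$ or less.

For (ii), as long as some cluster has nonempty boundary, a cluster with the largest boundary merges. So all boundaries are empty at the end. Every cluster is connected in $G/\cQ$ by construction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tradeoff}]
Let $d=\lceil K^{1/(r+1)}\rceil$, and use $(r+1)d$ blocks. In each round, all players run \textsc{Merge} with $\ell=d$ on the current parts. They then announce the parts containing the endpoints of the $\tO(Kd)$ edges of $X$.

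Consider the components of the graph that $X$ defines on the parts. By Lemma~\ref{lem:merge}(i), a component with at most $d$ parts has empty boundary, and we set it aside. The other components become the new parts, so the number of parts falls by a factor of at least $d$. After $r$ rounds at most $d$ parts remain. By Lemma~\ref{lem:merge}(ii), one more call to \textsc{Merge} finishes without communication.
\end{proof}

\subsection{Reducing the number of crossing edges}

\begin{lemma}[cf.\ \cite{DDKPSS20}]\label{lem:sample}
Let $G/\cZ$ have $m'$ edges, not counting loops, and let $d\ge1$ be an integer. Let $X$ be the set of edges shown by $d\lceil\log n\rceil$ unused blocks of each part. W.h.p., at most $2m'/d$ edges join different components of $(\cZ,X)$.
\end{lemma}

\begin{proof}
For a set $C$ of parts, let $\vol(C)=\sum_{Z\in C}|\partial Z|$. The following process is used only in the analysis. Initially every part is an active cluster. As long as some active cluster $C$ has at most $\vol(C)/d$ edges to other active clusters, retire it.

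Each remaining active cluster then contains a part $Z$ with more than $|\partial Z|/d$ edges to other active clusters. By Lemma~\ref{lem:isolate}, w.h.p.\ the next $d$ blocks of $Z$ show one of these edges. Merge the active clusters along the edges found, and return to the retiring step.

Each merging step at least halves the number of active clusters, so all clusters retire after at most $\lceil\log n\rceil$ such steps. Every retired cluster is connected by $X$. Charge each edge between two retired clusters to the one that retired first. The total charge is at most $\sum_C\vol(C)/d=2m'/d$.
\end{proof}

\subsection{MPC implementation}

\begin{lemma}\label{lem:reconnect}
Let $\log n\le d\le n$ be an integer. Suppose each vertex has $O(d\log^2n)$ blocks whose coins are independent of $\cZ$ and $G$. Then w.h.p.\ the components and a spanning forest of $G/\cZ$ can be found in $O(\log_dK+R(K))$ rounds with $\tO(nd)$ total memory.
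\end{lemma}

\begin{proof}
Summing blocks over the current parts and looking up endpoints both take $O(1)$ rounds. Every iteration below uses new blocks.

\emph{Case 1: $K\le s^{1/3}$.} Let $d'=\min\{d,K\}$. One machine can hold $d'$ blocks for every part. We run the iteration from the proof of the upper bound in Theorem~\ref{thm:tradeoff}, with $\ell=d'$, and each time we record a spanning forest of the graph defined by $X$. No parts remain after $O(1+\log_dK)$ iterations.

\emph{Case 2: $K>s^{1/3}$.} If $\ell=\ell(K)<256$, use Lemma~\ref{lem:static}. Otherwise we proceed in two stages.

While there are more than $s/\log^4n$ parts, distribute $\ell$ blocks of each part by Lemma~\ref{lem:cover}, and run \textsc{Merge} on each machine. Let $H$ be the graph on the parts defined by all the edges returned. It has $\tO(n)$ edges. A component of $H$ with at most $\ell$ nodes lies on some machine, so by Lemma~\ref{lem:merge}(i) it has empty boundary in $G$. Apply Lemma~\ref{lem:shrink} to $H$, set aside the small components, and contract the other trees. By \eqref{eq:iter}, this stage has $O(R(K))$ iterations. It uses $O(\log^2n)$ blocks.

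In the second stage, sample $X$ as in Lemma~\ref{lem:sample} and contract the components of the graph it defines. By Lemma~\ref{lem:explicit}, this takes $O(1)$ rounds and $\tO(nd)$ memory, because there are at most $s/\log^4n$ parts. The number of crossing edges falls by a factor $d/2\ge\sqrt d$. None remain after $O(\log_dn)=O(\log_dK)$ iterations.
\end{proof}

\section{Maintaining connectivity under batch updates}\label{sec:batch}

\subsection{A forest computed in the background}

Let $L=O(\log n)$ bound the number of rounds in Lemma~\ref{lem:static}. At the end of phase $jL$ we copy a representation of $G_{jL}$, which is specified below. During the next $L$ phases we run Lemma~\ref{lem:static} on the copy, one round per phase. We use the resulting forest in the $L$ phases after that, and then discard it. For the first $2L$ phases we use the empty forest of $G_0$.

Thus in phase $t$ we have, w.h.p., a spanning forest $F$ of $G_{t_0}$ for some $t_0\ge t-2L$. We also keep a \emph{log} of the at most $2Lk$ updates since $t_0$. Let $F^-$ be $F$ without the pairs that occur in the log. We call the trees of $F^-$ \emph{pieces}.

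\begin{lemma}\label{lem:pieces}
Every vertex can be labeled with its piece in $O(1)$ rounds and $\tO(n)$ total memory.
\end{lemma}

\begin{proof}
Call a vertex a \emph{top} if it is a root of $F$ or if the edge to its parent was removed. The piece of $u$ is identified by its nearest top ancestor $w$, possibly $u$ itself. Let $D(u)$ be the number of top ancestors of $u$. It is computed by one prefix sum over the entry and exit times of the tops.

Sort the vertices by $D$ and then by entry time. We have $D(w)=D(u)$. Any other top entered between $w$ and $u$ is a descendant of $w$, so it has larger $D$. Hence $w$ is the last top at or before $u$ in the sorted order.
\end{proof}

We will use the fact that $K=O(k\log n)$ implies $\tau(K)=O(\tau(k))$, and hence $R(K)=O(R(k))$.

\subsection{Batch insertions and deletions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\lceil\max\{\log n,f^{1/r}\}\rceil$. Each vertex has $O(\log n)$ \emph{background} blocks and, with independent coins, $O(d\log^2n)$ \emph{foreground} blocks. A batch updates all of them by linearity, in $O(1)$ rounds and $\tO(nd)$ memory. The forest $F$ is computed from a copy of the background blocks.

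Consider phase $t$. Let $I$ be the set of logged pairs whose last update is an insertion, and let $G^-=G_t\setminus I$. Then $G^-$ is also $G_{t_0}$ without the logged pairs, so $F^-\subseteq G^-\subseteq G_{t_0}$. We obtain blocks for $G^-$ by removing $I$ from a copy of the foreground blocks.

\emph{Deletions.} A tree of $F$ that lost no edge is a component of $G^-$. Every edge that was lost has been deleted at some time since $t_0$, so there are at most $2Lf$ such edges. The pieces of the affected trees form a family $\cZ$ of at most $4Lf$ parts, and no edge of $G^-$ leaves their union. This family depends only on the stream and the background coins. So Lemma~\ref{lem:reconnect} applies to the foreground blocks. It extends $F^-$ to a spanning forest of $G^-$ and labels the components. As $\log_d(4Lf)\le r+O(1)$, this takes $O(r+R(k))$ rounds.

\emph{Insertions.} The edges of $I$ define an explicit multigraph on the components of $G^-$, with at most $4Lk$ non-isolated nodes. Lemma~\ref{lem:explicit} extends the forest to a spanning forest of $G_t$ in $O(R(k))$ rounds. Finally, we label each component with its smallest vertex.

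\emph{Length of the stream.} We abort any computation that would exceed its bound on rounds or memory. The blocks and the log are updated exactly, whatever happens in these computations. The output of phase $t$ depends on one background computation and on the computations of phase $t$. It is therefore correct w.h.p., for every $t$.

\emph{Adaptive adversaries.} Fix the coins of an adversary that sees only the labels. Correct labels are determined by the graph. So the stream that the adversary generates when all answers are correct is a fixed stream. The actual interaction follows this stream until the first error, and a union bound over polynomially many phases completes the proof.
\end{proof}

Corollary~\ref{cor:main} follows by taking $r=2/\varepsilon$ (we may assume $\varepsilon\le1$), $r=1$ and $r=\log n/\log\log n$, respectively.

\subsection{Enlarging the batches of any algorithm}

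\begin{proof}[Proof of Theorem~\ref{thm:boost}]
Divide the vertex pairs into $J=\lceil2k/k_0\rceil$ classes by a $\Theta(\log n)$-wise independent hash function. Run one copy of the given algorithm on each class. A class receives at most $k_0/2$ updates of a batch in expectation. By the Chernoff bound for limited independence~\cite{SSS95}, w.h.p.\ it receives at most $k_0$. So w.h.p.\ the union $H_t$ of the $J$ forests is an explicit subgraph of $G_t$ with the same components and at most $Jn$ edges.

It remains to extract a forest. Compute $F$ in the background from a copy of $H_{t_0}$. A tree of $F$ that contains no endpoint of a logged pair is a component of $G_t$. The other trees split into at most $6Lk$ pieces, each connected in $G_t$. After the pieces are contracted, $H_t$ therefore has $O(k\log n)$ non-isolated nodes. Lemma~\ref{lem:explicit} extends $F^-$ to a spanning forest of $G_t$ and labels the components in $O(R(k))$ rounds.
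\end{proof}

Taking $H_t=G_t$ in the last paragraph gives $O(R(k))$ rounds with $\tO(n+m)$ total memory. For connectivity, this raises the constant-round batch size of \cite{NO21} from $\Theta(s)$ to $s\cdot\polylog n$.

\section{Applications of connectivity}\label{sec:apps}

The standard reductions of \cite{AGM12,CRT05} carry over.

\begin{corollary}
On oblivious streams and within the bounds of Theorem~\ref{thm:main}, we can maintain whether the graph is bipartite. For constant $\varepsilon>0$ and weights in $[1,n^{O(1)}]$, given with each update, we can also maintain a $(1+\varepsilon)$-approximation of the weight of a minimum spanning forest.
\end{corollary}

\begin{proof}
A graph is bipartite exactly when its bipartite double cover has twice as many components, and we can maintain both graphs. For the second claim, let $c_i$ be the number of components formed by the edges of weight at most $(1+\varepsilon)^i$, and let $c_{-1}=n$. These counts come from $O(\log n)$ copies of the algorithm. By Kruskal's algorithm, $\sum_{i\ge0}(1+\varepsilon)^i(c_{i-1}-c_i)$ is the optimum after all weights are rounded up to powers of $1+\varepsilon$.
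\end{proof}

\section{A lower bound for reconnection}\label{sec:lower}

We now prove the first item of Theorem~\ref{thm:tradeoff}. We may assume that $b\ge1$ is an integer. Put
\[
\gamma=100b,\qquad\lambda=\lceil2\log n\rceil,\qquad\Delta=\lambda\gamma+1 .
\]
We show that a protocol must fail if $2\Delta^{r+1}\le K$. It follows that $\Delta>K^{1/(r+1)}/2$, which is the claimed bound.

\subsection{The hard instance}

Take a complete $\Delta$-ary tree with its leaves at level $0$ and its root at level $r+1$. There is one part for each node, and one further part $\bot$, the \emph{ground}. This makes at most $2\Delta^{r+1}\le K$ parts. Let $C$ be the set of non-root nodes, and let $\Sigma=C\times\{0,1\}$, so that $|\Sigma|<2K$.

Reserve one fixed vertex for each part. Pair up the other vertices of each player, and put any leftover vertices in the ground. Identify the resulting pairs with $[N]$. Then $N\ge n/3$, and the set $X_j$ of pairs of player $j$ has size at most $3N/P$.

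A map $T:[N]\to\Sigma$ describes the table. If $T(x)=(c,\beta)$, then the larger vertex of the pair $x$ lies in part $c$. Its smaller vertex lies in the parent of $c$ if $\beta=1$, and in the ground if $\beta=0$.

For each $c\in C$, choose independently a uniform pair $x_c\in[N]$ and a fair bit $\beta_c$. We call these choices the \emph{plant}. A \emph{clash} occurs if two of the pairs $x_c$ belong to the same player. Its probability is at most $3K^2/P=o(1)$.

If there is no clash, set $T(x_c)=(c,\beta_c)$ and choose all other values of $T$ uniformly and independently. The edges between parts are exactly the pairs $x_c$. So the sketches are
\begin{equation}\label{eq:y}
y_c=A(x_c)-\sum_{c'\text{ child of }c}\beta_{c'}A(x_{c'}),
\end{equation}
where the first term is omitted for the root. The sketch $y_\bot$ is minus the sum of all the others, so we ignore it.

The contracted graph consists of two trees, one containing the root and one containing the ground. A child $c$ of the root is connected to the root exactly when $\beta_c=1$. Hence a correct output determines all these bits.

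The algorithm of \cite{CMM25} meets this instance on the following stream. Insert a spanning tree in each part, then a path through the reserved vertices, and then the edges $x_c$. Finally, delete the path in one batch.

\subsection{Random subset sums as masks}

\begin{lemma}\label{lem:mask}
Let $A:[N]\to\Gamma$, where $|\Gamma|\le2^b$ and $\gamma\le N/20$. There is a set $\Lambda\subseteq[N]$ with $|\Lambda|\ge N/2$ and the following property. Let $\mathbf{x}=(x_1,\dots,x_{\lambda\gamma})$ be independent and uniform in $[N]$, let the $\beta_i$ be independent fair bits, and let $W=\sum_{i:\,x_i\in\Lambda}\beta_iA(x_i)$. Then for all $x\in\Lambda$, all $a\in\{0,\pm A(x)\}$, and every function $\psi$ with values in $[0,1]$,
\[
\E\,\psi(\mathbf{x},W+a)\le2^{-\lambda}+2\lambda\,\E\,\psi(\mathbf{x},W).
\]
\end{lemma}

\begin{proof}
First consider only $\gamma$ samples. For a candidate set $\Lambda$, let $\nu$ be the distribution of their sum given $x_1,\dots,x_\gamma$. Let $\theta_x$ be the total variation distance between $\nu$ and its shift by $A(x)$. Let $\Phi(\Lambda)=\E\,H(\nu)\in[0,b]$, where $H$ denotes entropy. Start with $\Lambda=[N]$. As long as some $x\in\Lambda$ has $\E\,\theta_x>1/4$, remove it.

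We claim that each removal lowers $\Phi$ by at least $2b/N$. Let $W'$ be the sum over the first $\gamma-1$ samples, and let $\theta'$ be the corresponding distance for $x$. Adding an independent summand cannot increase total variation distance, so $\theta'\ge\theta_x$. Let $\mathcal{E}$ be the event that none of these $\gamma-1$ samples equals $x$. Then
\[
\E[\theta'\mathbf{1}_{\mathcal E}]\ge\tfrac14-\tfrac{\gamma}{N}\ge\tfrac15,
\qquad\text{and so}\qquad
\E[\theta'^2\mathbf{1}_{\mathcal E}]\ge\tfrac1{25}.
\]
Removing $x$ never increases $H(\nu)$, since it only removes independent summands. For fixed samples satisfying $\mathcal E$ and $x_\gamma=x$, it lowers $H(\nu)$ by
\[
H\bigl(W'+\beta_\gamma A(x)\bigr)-H(W')=I\bigl(\beta_\gamma;\,W'+\beta_\gamma A(x)\bigr)\ge\theta'^2/2 .
\]
The last step is Pinsker's inequality, as both conditional distributions are at distance $\theta'/2$ from their average. The same holds for each of the $\gamma$ positions at which $x$ can occur alone, and these events are disjoint. So $\Phi$ falls by at least $\gamma/(50N)=2b/N$, as claimed. Hence at most $N/2$ elements are removed.

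Now fix $x$ in the final set $\Lambda$ and $a\in\{0,\pm A(x)\}$. Call a value $w$ \emph{good} if $\nu(w+a)\ge\nu(w)/2$. The $\nu$-mass of the other values is at most $2\sum_w\max\{0,\nu(w)-\nu(w+a)\}\le2\theta_x$. So the sum of $\gamma$ samples is good with probability at least $1/2$.

Split the $\lambda\gamma$ samples into $\lambda$ groups of size $\gamma$, with sums $W_1,\dots,W_\lambda$. With probability at least $1-2^{-\lambda}$, some $W_i$ is good. Fix $i$, the vector $\mathbf{x}$, and the sum $w'$ of the other groups. If $\nu$ is the distribution of $W_i$, then
\[
\sum_{w\text{ good}}\nu(w)\,\psi(\mathbf{x},w'+w+a)
\le2\sum_w\nu(w+a)\,\psi(\mathbf{x},w'+w+a)
=2\sum_w\nu(w)\,\psi(\mathbf{x},w'+w).
\]
Taking expectations and summing over $i$ proves the lemma.
\end{proof}

\subsection{One level per round of lookups}

Fix $A$, and consider the following \emph{lookup game} on a random plant, with clashes allowed. A strategy sees the sketches \eqref{eq:y}. In round $i=1,\dots,r$, it submits a set $Q_i\subseteq[N]$ with $|Q_i|\le q$, and it is told $(c,x_c,\beta_c)$ for every $c$ with $x_c\in Q_i$. It wins if it then outputs the bits of all children of the root. We extend strategies arbitrarily to impossible inputs, keeping $|Q_i|\le q$.

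\begin{lemma}\label{lem:game}
Every strategy wins with probability $O(K^2\lambda^2q/N)+o(1)$.
\end{lemma}

\begin{proof}
Take $\Lambda$ from Lemma~\ref{lem:mask}, and call $c$ \emph{live} if $x_c\in\Lambda$. An \emph{early hit} occurs if $x_c\in Q_i$ for a live node $c$ of level at least $i$. In the \emph{restricted game}, early hits are not reported. The two games agree until the first early hit, so we analyze the restricted one.

Fix a round $i$ and a node $c\in C$ of level at least $i$. Condition on $\beta_c$ and on $x_c=x$, where $x\in\Lambda$. Choose $\lambda\gamma$ children of $c$ and $\lambda\gamma$ siblings of $c$. Let $W$ and $W'$ be the sums of $\beta_{c'}A(x_{c'})$ over the live nodes among these children and these siblings, respectively.

Before round $i$, no live node of level at least $i-1$ is reported. So the bits of the chosen live nodes affect $Q_i$ only through $W$ and $W'$. Also, $x$ and $\beta_c$ affect $Q_i$ only through the sketches of $c$ and of its parent. By \eqref{eq:y},
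\[
Q_i=Q\bigl(\omega,\ W-A(x),\ W'+\beta_cA(x)\bigr)
\]
for a function $Q$ that does not depend on $x$. Here $\omega$ consists of the coins of the strategy, the pairs of all nodes other than $c$, and all bits other than those of $c$ and the chosen live nodes. Given the pairs, $W$, $W'$ and the rest of $\omega$ are independent. Applying Lemma~\ref{lem:mask} once to $W$ and once to $W'$ gives
\[
\Pr[x\in Q_i\mid x_c=x]\le(2\lambda+1)2^{-\lambda}+4\lambda^2\Pr[x\in Q(\omega,W,W')].
\]
The distribution of the set on the right does not depend on $x$, and the set has at most $q$ elements. Averaging over $x$, the probability of an early hit on $c$ in round $i$ is at most $(2\lambda+1)2^{-\lambda}+4\lambda^2q/N$. There are at most $K^2$ choices of $(i,c)$. So an early hit has probability $O(K^2\lambda^2q/N)+o(1)$.

The children of the root have level $r$, so the live ones are never reported in the restricted game. By Hoeffding's inequality, at least $\Delta/4$ of them are live with probability at least $1-e^{-\Delta/8}$. Condition on everything except their bits. The output is then a function of the sketch of the root, so it takes at most $2^b$ values. It is correct with probability at most $2^{b-\Delta/4}=o(1)$.
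\end{proof}

\subsection{From protocols to lookups}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tradeoff}]
Suppose that $2\Delta^{r+1}\le K$ and that a protocol succeeds with probability at least $1/2$. Fix its coins, including $A$, so that it does so on the hard instance conditioned on no clash. We turn it into a strategy for the lookup game. Let $\eta=1/(10K^2)$.

\emph{The strategy.} Given the sketches and a board, let $\cT_j$ be the set of maps $X_j\to\Sigma$ on which player $j$ would have written the messages it did. Let $\mu_j$ be the distribution of its next message when its map $T$ is uniform in $\cT_j$. Let $\mu_j^{x,v}$ be that distribution under the further condition $T(x)=v$. Call $x\in X_j$ \emph{influential} if, for some $v\in\Sigma$, the distribution $\mu_j^{x,v}$ is undefined or at total variation distance more than $\eta$ from $\mu_j$.

The strategy builds a board round by round. It submits the set of all influential pairs, and gives up if there are more than $q$ of them. If it learns that $x_c\in X_j$, it draws the message of player $j$ from $\mu_j^{x_c,(c,\beta_c)}$. Otherwise it draws the message from $\mu_j$. If the required distribution is undefined, it gives up. At the end it uses the output of the protocol.

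Fix a plant without a clash. The players' maps are independent, and the board constrains each of them separately. So, in the real protocol, the next messages are independent given the board. The distribution of the message of player $j$ is $\mu_j^{x_c,(c,\beta_c)}$ if $x_c\in X_j$ for some $c$, and $\mu_j$ otherwise. The strategy deviates from this only for planted pairs that are not influential. Unless it gives up, its board can therefore be coupled with the real board, with failure probability at most $rK\eta\le1/10$.

\emph{Few pairs are influential.} Suppose that $\cT_j$ has density $2^{-D}$ among all maps $X_j\to\Sigma$. Let $T$ be uniform in $\cT_j$, and let $M$ be the next message. By subadditivity of entropy,
\[
\sum_{x\in X_j}\bigl(\log|\Sigma|-H(T(x)\mid M)\bigr)\le|X_j|\log|\Sigma|-H(T\mid M)\le D+B .
\]
The term for $x$ is the relative entropy of the distribution of $(T(x),M)$ with respect to the product of the uniform distribution and $\mu_j$.

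Suppose that this term is at most $\eta^2/(8K^2)$. By Pinsker's inequality, the two distributions are within $\ell_1$-distance $\eta/(2K)\le\eta/|\Sigma|$. Writing $p_v=\Pr[T(x)=v]$, we get for every $v$
\[
\bigl|p_v-1/|\Sigma|\bigr|\le\eta/|\Sigma|
\qquad\text{and}\qquad
\bigl\|p_v\mu_j^{x,v}-\mu_j/|\Sigma|\bigr\|_1\le\eta/|\Sigma| .
\]
Hence $p_v>0$ and $\|\mu_j^{x,v}-\mu_j\|_1\le2\eta$, so $x$ is not influential. Thus player $j$ has at most $800K^6(D+B)$ influential pairs.

\emph{The sets $\cT_j$ stay dense.} Fix the plant and the maps of all players other than $j$. The messages of player $j$ divide its possible maps into at most $2^{rB}$ classes, and the final set $\cT_j$ is the class of its actual map. The classes of density below $2^{-rB}n^{-3}$ have total uniform measure at most $n^{-3}$. Planting one entry multiplies probabilities by at most $|\Sigma|<2K$. By a union bound over the players, with probability $1-o(1)$ we have $D\le rB+3\log n$ for all players in all rounds of the real protocol.

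\emph{Conclusion.} Choose
\[
q=800K^6P\bigl((r+1)B+3\log n\bigr)=O(K^7n^{1-\varepsilon}\log n).
\]
With this $q$ the strategy wins with probability at least $1/2-1/10-o(1)$. But Lemma~\ref{lem:game} bounds this probability by $O(K^9n^{-\varepsilon}\log^3n)+o(1)$, which is $o(1)$ because $K\le n^{\varepsilon/10}$. This is a contradiction.
\end{proof}

\section{Conclusion}

Connectivity can be maintained in a constant number of rounds under batches that exceed the local memory by any polylogarithmic factor, on streams of any length, with $n^{1+\varepsilon}$ total memory. For reconnection by broadcasts and aggregations, $r$ rounds need sketches of $K^{1/(r+1)}$ bits up to polylogarithmic factors, and this size suffices.

Two questions remain. The first is whether some other method achieves constant rounds with $\tO(n)$ memory for arbitrary batches of polynomial size. By Theorem~\ref{thm:boost}, such a method for batches of size $s/\polylog n$ would extend to batches of size $s\cdot\polylog n$. An unconditional negative answer would be a superconstant MPC round lower bound, and such bounds are closely tied to open problems in circuit complexity~\cite{RVW18}. The second question is where constant rounds stop being possible between batch sizes $s\cdot\polylog n$ and $s^{1+\Omega(1)}$.

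\end{document}
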